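\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{A short proof of Gehring's lemma for kinetic cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Guerand, Imbert and Mouhot proved a Gehring lemma for kinetic
  cylinders, and deduced from it the higher integrability of the
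  velocity gradient for kinetic Fokker--Planck equations with rough
  coefficients. We give short, self-contained proofs of both results.
  The proof of the lemma consists of one greedy selection of cylinders
  and one application of Fubini's theorem. It needs no localising
  weight, iteration lemma, pointwise stopping time, maximal function or
  differentiation theorem, and the absorbed term may have any
  coefficient less than one. The application rests on a Poincar\'e
  inequality obtained by differentiating an average along the kinetic
  dilations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the self-improvement of reverse H\"older inequalities
in the geometry of the equation
\begin{equation}\label{e:main}
  (\partial_t+v\cdot\nabla_x)f
  =\nabla_v\cdot(\cA\nabla_vf)+\cB\cdot\nabla_vf+\cS,
\end{equation}
posed in a cylinder $Q\subset\R\times\R^d\times\R^d$. All functions are
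real and measurable. The matrix $\cA$ is symmetric with
$\lambda I\le\cA\le\Lambda I$ for some $0<\lambda<\Lambda$, the drift
satisfies $|\cB|\le\Lambda$, and $\cS\in L^2(Q)$.

Gehring \cite{Geh} showed that if the $L^q$ means of a function over
balls are dominated by its $L^1$ means, then the function is locally in
$L^p$ for some $p>q$. For \eqref{e:main}, balls have to be replaced by
sets adapted to the Galilean group law and to the kinetic dilations,
\[
  (t_0,x_0,v_0)\circ(t,x,v)=(t_0+t,\,x_0+x+tv_0,\,v_0+v),
  \qquad \delta_r(t,x,v)=(r^2t,r^3x,rv).
\]
These sets are the \emph{kinetic cylinders} $Q_r(z_0)=z_0\circ Q_r$,
where $Q_r=(-r^2,0]\times B_{r^3}\times B_r$. Their volume is $r^N|Q_1|$
with
\[
  N=4d+2 .
\]
If $P=Q_r(z_0)$, we call $r$ the radius of $P$ and write
$\kappa P=Q_{\kappa r}(z_0)$. Averages are denoted by $\fint$. The first
statement contains the main theorem of Guerand, Imbert and Mouhot
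\cite{GIM}.

\begin{theorem}[Gehring's lemma on kinetic cylinders]\label{t:gehring}
  Let $\gamma,\kappa>1$, $p\ge q>1$, $b\ge1$ and $0\le\theta<1$. Let
  $g\in L^q(Q_\gamma)$ and $h\in L^p(Q_\gamma)$ be non-negative, and
  suppose that
  \begin{equation}\label{e:rh}
    \fint_{P}g^q\le
    b\left\{\Big(\fint_{\kappa P}g\Big)^q+\fint_{\kappa P}h^q\right\}
    +\theta\fint_{\kappa P}g^q
  \end{equation}
  for every kinetic cylinder $P$ with $\kappa P\subset Q_\gamma$. If
  \begin{equation}\label{e:range}
    \mu:=10^NK^p\,\frac{p-q}{p-1}<1,
    \qquad\text{where }K:=\Big(\frac{2^{q+1}b}{1-\theta}\Big)^{1/q},
  \end{equation}
  then $g\in L^p(Q_1)$ and, with $C=C(b,\theta,p,q,\gamma,\kappa,d)$,
  \begin{equation}\label{e:gain}
    \Big(\fint_{Q_1}g^p\Big)^{1/p}\le
    C\left\{\Big(\fint_{Q_\gamma}g^q\Big)^{1/q}
      +\Big(\fint_{Q_\gamma}h^p\Big)^{1/p}\right\}.
  \end{equation}
  Condition \eqref{e:range} holds in particular when
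  \begin{equation}\label{e:old}
    \theta<\theta_0:=\big[2\cdot75^{N}\,4^q\big]^{-1}
    \qquad\text{and}\qquad q\le p<\frac{bq-\theta_0}{b-\theta_0}.
  \end{equation}
\end{theorem}

Theorem~1 of \cite{GIM} is the case in which $\kappa=\gamma$,
\eqref{e:old} holds, and $h\in L^\sigma(Q_\gamma)$ for some $\sigma>p$.
The second statement is Theorem~2 of \cite{GIM}.

\begin{theorem}[Higher integrability of the velocity gradient]
  \label{t:gradient}
  Let $\gamma>1$, $R>0$ and $\eps_0>0$. There are $\eps\in(0,\eps_0)$
  and $C>0$, depending only on $d,\lambda,\Lambda,\gamma,R,\eps_0$, with
  the following property. If $f$ is a weak solution of \eqref{e:main} in
  $Q$ with $\cS\in L^{2+\eps_0}(Q)$, and if $Q_{\gamma R}(z)\subset Q$,
  then
  \[
    \|\nabla_vf\|_{L^{2+\eps}(Q_R(z))}\le
    C\left(\|\nabla_vf\|_{L^2(Q_{\gamma R}(z))}
      +\|\cS\|_{L^{2+\eps}(Q_{\gamma R}(z))}\right).
  \]
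\end{theorem}

\begin{remark}
  As in \cite{GIM}, the only regularity assumed of a weak solution is
  $f,\nabla_vf\in L^2$; see Definition~\ref{d:weak}.
\end{remark}

\subsection{Comments on the proofs}

We keep Gehring's idea of proving an inequality on superlevel sets and
integrating it over the levels. In the proofs of the local lemma known to
us, much of the work goes into two further matters, the stopping radii
and the boundary. Neither needs a step of its own here.

\emph{Stopping radii.} The usual argument assigns a critical radius to
almost every point, by a differentiation theorem and an exit time, and
then thins out the resulting family by a covering lemma. We run Vitali's
greedy rule directly on \emph{all} the cylinders where the mean of $g^q$
exceeds the level. A selected cylinder is nearly the largest one
available, so the mean over its enlargements cannot exceed the level.
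Thus the rule that makes the cylinders disjoint also supplies the
stopping condition (Lemma~\ref{l:select}). In particular the last term of
\eqref{e:rh} is absorbed on each cylinder, for any $\theta<1$.

\emph{The boundary.} One usually either multiplies $g$ by a power of the
distance to the boundary and proves \eqref{e:rh} again for the product,
or works between two variable radii and ends with an iteration lemma. We
let the domain shrink as the level rises. The cylinders selected at level
$s$ have radius $O(s^{-q/N})$, so we consider $\{g>s\}$ only inside a
cylinder of radius $1+(\gamma-1)s^{-q/N}$. These sets are the superlevel
sets of a truncation of $g$. A truncation is needed in any case to make
the absorbed integral finite, and the same one now performs the
localisation.

For comparison, the proof in \cite{GIM} goes through a kinetic Vitali
lemma (applied twice), a kinetic differentiation theorem, three lemmas on
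a localising weight, a stopping-time lemma, the level-set inequality and
two lemmas on Stieltjes integrals.

For Theorem~\ref{t:gradient} one has to verify \eqref{e:rh} for
$g=|\nabla_vf|$. Besides the energy estimate, \cite{GIM} uses the gain of
integrability of $f$ \cite{PP,GMo}, a hypoelliptic Poincar\'e inequality
modelled on \cite{AAMN} and proved with Bogovski\u{\i}'s solution of the
divergence equation, and two interpolations. Proposition~\ref{p:poincare}
replaces all of these, and its proof is an integration by parts. It loses
a fixed factor in the size of the cylinder. This is harmless because
$\kappa$ and $\gamma$ are independent in Theorem~\ref{t:gehring}.

\subsection{Brief review of the literature}

After \cite{Geh}, the local lemma with enlarged cubes was proved by
Giaquinta and Modica \cite{GiM}, and a parabolic version was used by
Giaquinta and Struwe \cite{GiS}. Kinnunen \cite{Kin} gave a short proof
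for doubling weights. Iwaniec's survey \cite{Iwa} presents the approach
by maximal functions and the localising weight adopted in \cite{GIM}; a
Whitney version of such a weight appears in recent work of Prats
\cite{Pra}. Metric and quasi-metric spaces are treated in
\cite{ZG,AHT,ABES}.

The arguments closest to Section~\ref{s:gehring} are those of Armstrong,
Kuusi and Mourrat \cite[Appendix~C]{AKM} and of Auscher, Bortz, Egert and
Saari \cite[Section~2]{ABES}. Both combine stopping radii, Vitali's lemma
and an iteration over radii. The greedy rule and the final computation by
truncation and Fubini's theorem are classical, and shrinking the domain
while raising the level is familiar from De Giorgi's method. What we
contribute is a way of combining these devices that makes the other steps
unnecessary. The shift in time in Lemma~\ref{l:geometry} is taken from
the covering lemmas of Imbert and Silvestre \cite{IS} and of \cite{GIM}.

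Theorem~\ref{t:gradient} was announced in \cite{GIMV} and proved in
\cite{GIM}. Nonlinear equations are the subject of the recent preprint
\cite{Ultra}; we do not treat them and make no comparison with that work.
Proposition~\ref{p:poincare} is a kinetic form of Sobolev's integral
representation on star-shaped domains, combined with H\"ormander's
commutator \cite{Hor}. The control of $(t,x)$-derivatives in a weak norm
by $\nabla_vf$ and the transport term is also the basis of \cite{AAMN}.
Closely related are the trajectory proofs of kinetic Poincar\'e and
Sobolev inequalities by Guerand and Mouhot \cite{GMo} and by Dietert,
Mouhot, Niebel and Zacher \cite{DMNZ}. They construct curves tangent to
the vector fields of the equation. We use the orbits of the dilations,
which are not tangent, and remove the extra component by the commutator.

\subsection{Organization and notation}

Section~\ref{s:prelim} contains elementary facts, with proofs.
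Theorem~\ref{t:gehring} is proved in Section~\ref{s:gehring}, which uses
only Subsection~\ref{ss:geometry}, and Theorem~\ref{t:gradient} in
Section~\ref{s:application}. We write $z=(t,x,v)$,
$Y=\partial_t+v\cdot\nabla_x$ and $H=\{z:t\le0\}$. All cylinders are
kinetic cylinders. Integrals with no domain are over $\R^{1+2d}$.

\section{Preliminaries}\label{s:prelim}

\subsection{Translations and cylinders}\label{ss:geometry}

The maps $z\mapsto\zeta\circ z$ and $z\mapsto z\circ\zeta$ are affine and
preserve volume. By density of $C_c$, for $w\in L^m(\R^{1+2d})$ with
$1\le m<\infty$,
\begin{equation}\label{e:translation}
  w(\zeta\circ\cdot)\to w\quad\text{and}\quad w(\cdot\circ\zeta)\to w
  \quad\text{in $L^m$ as }\zeta\to0 .
\end{equation}
Put $\|z\|=\max(|t|^{1/2},|x|^{1/3},|v|)$, so that
$Q_r=\{z\in H:\|z\|<r\}$. From $r^3+s^3+s^2r\le(r+s)^3$ and
$z^{-1}=(-t,-x+tv,-v)$ we get
\begin{equation}\label{e:norm}
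  \|z\circ z'\|\le\|z\|+\|z'\|,\qquad\|z^{-1}\|\le2\|z\|.
\end{equation}

\begin{lemma}[Cylinders that meet]\label{l:geometry}
  Let $P\subset H$ be a cylinder of radius $r$.
  \begin{itemize}
  \item[(i)] If $P$ meets $Q_\rho$, then $P\subset Q_{\rho+3r}$.
  \item[(ii)] There is a cylinder $P^*\subset H$ of radius $10r$ that
    contains every cylinder $P'\subset H$ of radius at most $2r$ meeting
    $P$.
  \end{itemize}
\end{lemma}

\begin{proof}
  If $y,y'$ lie in a cylinder of radius $s$, then
  $y^{-1}\circ y'=a^{-1}\circ a'$ with $a,a'\in Q_s$, so
  $\|y^{-1}\circ y'\|<3s$. With \eqref{e:norm} this gives (i).

  For (ii), let $P=Q_r(z_0)$ and $z=(t,x,v)\in P'$. Passing through a
  point of $P\cap P'$ gives $\|z_0^{-1}\circ z\|<r+6r$. Set
  $\tau=\min(49r^2,-t_0)\ge0$ and $z^*=z_0\circ(\tau,0,0)\in H$. The
  point $(z^*)^{-1}\circ z$ has the same $x$ and $v$ components as
  $z_0^{-1}\circ z$. Its time component $t-t_0-\tau$ lies in
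  $(-98r^2,0]$, since $|t-t_0|<49r^2$ and $t\le0$. So we can take
  $P^*=Q_{10r}(z^*)$.
\end{proof}

\subsection{Weak solutions}\label{ss:weak}

\begin{definition}[Weak solutions]\label{d:weak}
  A \emph{weak solution} of \eqref{e:main} in $Q$ is a function $f$ with
  $f,\nabla_vf\in L^2(Q)$ that satisfies \eqref{e:main} as a
  distribution in the interior of $Q$.
\end{definition}

Given $z$ and $r>0$, write $\tilde w(\zeta)=w(z\circ\delta_r\zeta)$. The
chain rule gives
\begin{equation}\label{e:invariance}
  \nabla_v\tilde f=r\,\widetilde{\nabla_vf},\qquad
  Y\tilde f=r^2\,\widetilde{Yf}.
\end{equation}
Hence if $f$ solves \eqref{e:main}, then $\tilde f$ solves it with data
$\tilde\cA$, $r\tilde\cB$, $r^2\tilde\cS$.

A weak solution in $Q_8$ satisfies
\begin{equation}\label{e:div}
  Yf=\nabla_v\cdot F+F_0\ \text{ in the interior of }Q_8,
  \qquad f,\nabla_vf,F,F_0\in L^2(Q_8),
\end{equation}
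with $F=\cA\nabla_vf$ and $F_0=\cB\cdot\nabla_vf+\cS$. This relation
survives the usual group convolution. Fix from now on a smooth $\phi\ge0$
with $\int\phi=1$ and compact support in the interior of $Q_1$, and put
$w_n(z)=\int w((\delta_{1/n}\zeta)\circ z)\phi(\zeta)\dd\zeta$. For
$z\in\overline{Q_7}$ and $\zeta\in\operatorname{supp}\phi$, the points
$(\delta_{1/n}\zeta)\circ z$ form a compact subset of the interior of
$Q_8$. So $f_n,F_n,(F_0)_n$ are smooth near $\overline{Q_7}$. They are
averages of left translates, so \eqref{e:invariance} gives
$Yf_n=\nabla_v\cdot F_n+(F_0)_n$ and $\nabla_vf_n=(\nabla_vf)_n$ there.
By \eqref{e:translation}, $f_n,\nabla_vf_n,F_n,(F_0)_n$ converge in
$L^2(Q_7)$ to $f,\nabla_vf,F,F_0$. To derive from \eqref{e:div} an
inequality that is stable under this convergence, \emph{we may therefore
assume that $f,F,F_0$ are smooth near $\overline{Q_7}$}.

\subsection{Energy estimate}

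The following estimate is standard \cite{PP,GIMV}.

\begin{lemma}[Energy estimate]\label{l:energy}
  If $f$ is a weak solution of \eqref{e:main} in $Q_8$ and $c\in\R$,
  then
  \[
    \|\nabla_vf\|_{L^2(Q_1)}\le C(d,\lambda,\Lambda)
    \left(\|f-c\|_{L^2(Q_2)}+\|\cS\|_{L^2(Q_2)}\right).
  \]
\end{lemma}

\begin{proof}
  Since $f-c$ is also a solution, let $c=0$. Take
  $\chi\in C_c^\infty(\{\|z\|<2\})$ equal to $1$ on $Q_1$. For smooth
  $f$ we have $\int_{Q_2}Y(\chi^2f^2)=\int_{\{t=0\}}\chi^2f^2\ge0$.
  Therefore \eqref{e:div} implies
  \[
    \int_{Q_2}F\cdot\nabla_v(\chi^2f)\le
    \int_{Q_2}\left(F_0\chi^2f+f^2\chi Y\chi\right),
  \]
  first for smooth functions and then in general. Inserting the values
  of $F$ and $F_0$ gives
  \[
    \lambda\int_{Q_2}\chi^2|\nabla_vf|^2\le
    C\int_{Q_2}\left(|\chi\nabla_vf|\,|f|+|\cS|\,|f|+f^2\right),
  \]
  and Young's inequality concludes.
\end{proof}

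\section{Proof of Gehring's lemma}\label{s:gehring}

\subsection{Selection of cylinders}

\begin{lemma}[Greedy selection]\label{l:select}
  Let $0\le w\in L^1(\R^{1+2d})$, $\ell>0$, $\kappa>1$, and let
  $E\subset H\cap\{w>\ell\}$ be measurable. There are at most countably
  many cylinders $P_i\subset H$, each meeting $E$, such that the
  $\kappa P_i$ are pairwise disjoint and
  \[
    \fint_{\kappa P_i}w\le\ell<\fint_{P_i}w,
    \qquad \int_Ew\le10^N\ell\sum_i|\kappa P_i| .
  \]
\end{lemma}

\begin{proof}
  Call a cylinder $P\subset H$ \emph{heavy} if $\fint_Pw>\ell$. Heavy
  cylinders have bounded radii because $w\in L^1$. Start with $U_1=E$.
  If no heavy cylinder meets $U_i$, stop. Otherwise let $R_i$ be the
  supremum of the radii of the heavy cylinders that meet $U_i$. Choose
  one of them, $P_i$, with radius $r_i>R_i/\min(\kappa,2)$, and set
  $U_{i+1}=U_i\setminus(\kappa P_i)^*$, in the notation of
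  Lemma~\ref{l:geometry}.

  The cylinders $\kappa P_i$ and $(\kappa P_i)^*$ lie in $H$ and contain
  $P_i$, so they meet $U_i$. Their radii exceed $R_i$, so \emph{they are
  not heavy}. If $j>i$, then $r_j\le R_i<2r_i$, and
  $\kappa P_j\not\subset(\kappa P_i)^*$ because $P_j$ meets $U_{i+1}$.
  By Lemma~\ref{l:geometry}(ii), $\kappa P_j$ is disjoint from
  $\kappa P_i$.

  Consequently $\ell\sum_i|P_i|\le\int w$, and $R_i\to0$ if the process
  does not stop. In either case no heavy cylinder meets
  $U=E\setminus\bigcup_i(\kappa P_i)^*$. Since $z\in Q_r(z)$, it follows
  that $\fint_{Q_r}w(z\circ\zeta)\dd\zeta\le\ell$ for all $z\in U$ and
  $r>0$. By \eqref{e:translation} these means converge to $w$ in $L^1$
  as $r\to0$. As $w>\ell$ on $U$, the set $U$ is null. Hence
  \[
    \int_Ew\le\sum_i\int_{(\kappa P_i)^*}w
    \le\ell\sum_i|(\kappa P_i)^*|=10^N\ell\sum_i|\kappa P_i| . \qedhere
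  \]
\end{proof}

\subsection{Reverse H\"older inequality on shrinking superlevel sets}

Let $g,h$ be as in Theorem~\ref{t:gehring}, extended by zero outside
$Q_\gamma$. We may assume that $g\ne0$. Multiplying $g$ and $h$ by the
same positive constant changes neither \eqref{e:rh} nor \eqref{e:gain},
so we may also assume that
\begin{equation}\label{e:normal}
  \int g^q=|Q_1|\,r_0^N,\qquad
  r_0:=\frac{(\gamma-1)(1-2^{-1/N})}{3\kappa}.
\end{equation}
For $s>0$ define
\[
  \rho(s)=1+(\gamma-1)s^{-q/N},\qquad E_s=\{g>s\}\cap Q_{\rho(s)} .
\]

\begin{lemma}[Level-set inequality]\label{l:level}
  For every $s\ge1$,
  \begin{equation}\label{e:level}
    \int_{E_{Ks}}g^q\le10^NK^q
    \left(s^{q-1}\int_{E_s}g+\int_{\{h>s\}}h^q\right).
  \end{equation}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{l:select} with $w=g^q$, $\ell=(Ks)^q$ and $E=E_{Ks}$.
  Since $s^q|P_i|\le\int g^q$, the radius of $P_i$ is at most
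  $r_0s^{-q/N}$. Since $K^q\ge2$, we have
  $\rho(Ks)+3\kappa r_0s^{-q/N}\le\rho(s)\le\gamma$. So
  Lemma~\ref{l:geometry}(i) gives
  \[
    \kappa P_i\subset Q_{\rho(s)}\subset Q_\gamma ,
  \]
  and \eqref{e:rh} applies to $P_i$.

  Let $\Phi=s^{q-1}g\one_{\{g>s\}}+h^q\one_{\{h>s\}}$. Then
  $\fint_{\kappa P_i}\Phi>s^q$. Otherwise we would have
  $\fint_{\kappa P_i}g\le2s$ and $\fint_{\kappa P_i}h^q\le2s^q$, and
  \eqref{e:rh} would give
  \[
    \ell<\fint_{P_i}g^q\le2^{q+1}b\,s^q+\theta\ell=\ell .
  \]
  The $\kappa P_i$ are disjoint, so
  \[
    \int_{E_{Ks}}g^q\le10^NK^q\sum_is^q|\kappa P_i|
    \le10^NK^q\int_{Q_{\rho(s)}}\Phi . \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{t:gehring}}

\begin{proof}[Proof of Theorem~\ref{t:gehring}]
  The case $p=q$ is trivial, so let $\eps=p-q>0$. For $L>0$ consider the
  truncation
  \[
    u(z)=\min\left\{g(z),\ L,\
      \Big(\frac{\gamma-1}{(\|z\|-1)_+}\Big)^{N/q}\right\},
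  \]
  whose last entry is $+\infty$ when $\|z\|\le1$. The set $\{u>s\}$
  equals $E_s$ for $0<s<L$ and is empty for $s\ge L$. Thus
  \eqref{e:level} holds for all $s\ge1$ with $\{u>Ks\}$ and $\{u>s\}$ in
  place of $E_{Ks}$ and $E_s$. For $s<1$ we bound
  $\int_{\{u>Ks\}}g^q$ by $\int g^q$. Multiply by $\eps s^{\eps-1}$ and
  integrate over $s>0$. Fubini's theorem gives
  \[
    K^{-\eps}\int g^qu^\eps\le\int g^q
    +10^NK^q\left(\frac{\eps}{p-1}\int g\,u^{p-1}+\int h^p\right).
  \]
  Now $g\,u^{p-1}\le g^qu^\eps\le L^\eps g^q$, which is integrable.
  Therefore
  \[
    (1-\mu)\int g^qu^\eps\le K^\eps\int g^q+10^NK^p\int h^p .
  \]
  On $Q_1$ we have $u=\min(g,L)$, so letting $L\to\infty$ gives the same
  bound for $(1-\mu)\int_{Q_1}g^p$. By \eqref{e:normal},
  $\int g^q=(|Q_1|r_0^N)^{1-p/q}(\int g^q)^{p/q}$, and \eqref{e:gain}
  follows.

  It remains to check that \eqref{e:old} implies \eqref{e:range}. Put
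  $a=\frac{p-q}{p-1}$. The upper bound on $p$ in \eqref{e:old} says that
  $a<\theta_0/b$. Since $\theta<\frac12$, we get
  $aK^q\le2^{q+2}\theta_0\le75^{-N}$. Since $a<\frac12$, we have
  $p-1\le2q$, so $K^{p-q}\le(K^q)^{2a}\le\exp(2aK^q)<2$. Hence
  $\mu\le2(10/75)^N<1$.
\end{proof}

\section{Application to kinetic equations}\label{s:application}

\subsection{A Poincar\'e inequality by dilation}

\begin{proposition}[Poincar\'e inequality with a small $L^2$ term]
  \label{p:poincare}
  Assume \eqref{e:div}, and set $c=\int f\phi$ and
  $G=(|\nabla_vf|+|F|+|F_0|)\one_{Q_7}$. Then for every $\eta\in(0,1)$,
  \[
    \|f-c\|_{L^2(Q_2)}\le
    C(d)\left(\eta\|G\|_{L^2}+\eta^{-N/2}\|G\|_{L^1}\right).
  \]
\end{proposition}

\begin{proof}
  By Subsection~\ref{ss:weak} we may assume that $f,F,F_0$ are smooth.
  Fix $z\in Q_2$ and put $\psi(\zeta)=\phi(z\circ\zeta)$. By
  \eqref{e:norm}, $\psi$ is supported in $D=\{\|\zeta\|<5\}$. For
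  $\zeta\in\operatorname{supp}\psi$ and $0\le r\le1$, the point
  $z\circ\delta_r\zeta$ belongs to $Q_7$: its norm is less than $7$, and
  its time lies between those of $z$ and $z\circ\zeta$. With
  $\tilde f(\zeta)=f(z\circ\delta_r\zeta)$, the function
  \[
    m(r)=\int\tilde f\,\psi\dd\zeta
  \]
  satisfies $m(0)=f(z)$ and $m(1)=c$.

  Let $(t,x,v)$ now denote the coordinates of $\zeta$. Since
  $\nabla_x=\nabla_vY-Y\nabla_v$,
  \begin{align*}
    r\partial_r\tilde f
    &=(2t\partial_t+3x\cdot\nabla_x+v\cdot\nabla_v)\tilde f\\
    &=2t\,Y\tilde f+v\cdot\nabla_v\tilde f
      +(3x-2tv)\cdot(\nabla_vY-Y\nabla_v)\tilde f .
  \end{align*}
  Put $\Psi=(3x-2tv)\psi$, $\alpha=2t\psi-\nabla_v\cdot\Psi$ and
  $\beta=v\psi+Y\Psi$. Integration by parts gives
  $rm'(r)=\int(\alpha\,Y\tilde f+\beta\cdot\nabla_v\tilde f)$. By
  \eqref{e:invariance} and \eqref{e:div} we have
  $Y\tilde f=r\nabla_v\cdot\tilde F+r^2\tilde F_0$, and so
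  \[
    m'(r)=\int\left(-\nabla_v\alpha\cdot\tilde F+r\alpha\tilde F_0
      +\beta\cdot\widetilde{\nabla_vf}\right)\dd\zeta .
  \]
  The functions $\alpha,\nabla_v\alpha,\beta$ vanish outside
  $\operatorname{supp}\psi$ and are bounded uniformly in $z\in Q_2$.
  Hence
  \begin{equation}\label{e:pointwise}
    |f(z)-c|\le C\int_0^1G_r(z)\dd r,\qquad
    G_r(z):=\int_DG(z\circ\delta_r\zeta)\dd\zeta .
  \end{equation}

  Translations preserve volume, so Minkowski's inequality gives
  $\|G_r\|_{L^k}\le|D|\,\|G\|_{L^k}$ for $k=1,2$. A change of variables
  gives $\|G_r\|_{L^\infty}\le r^{-N}\|G\|_{L^1}$. Thus
  \[
    \|G_r\|_{L^2}\le C\min\left(\|G\|_{L^2},\ r^{-N/2}\|G\|_{L^1}\right).
  \]
  Take the $L^2(Q_2)$ norm in \eqref{e:pointwise}, using the first bound
  for $r<\eta$ and the second for $r\ge\eta$.
\end{proof}

\subsection{Proof of the higher integrability of the velocity gradient}

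\begin{proof}[Proof of Theorem~\ref{t:gradient}]
  First let $f$ be a weak solution in $Q_8$. Then
  $G\le(1+2\Lambda)|\nabla_vf|+|\cS|$, so Lemma~\ref{l:energy} and
  Proposition~\ref{p:poincare} give
  \[
    \|\nabla_vf\|_{L^2(Q_1)}\le C\eta\|\nabla_vf\|_{L^2(Q_8)}
    +C\eta^{-N/2}\left(\|\nabla_vf\|_{L^1(Q_8)}+\|\cS\|_{L^2(Q_8)}\right).
  \]
  Squaring and fixing $\eta$ small, we find $b=b(d,\lambda,\Lambda)\ge1$
  such that
  \begin{equation}\label{e:unit}
    \fint_{Q_1}|\nabla_vf|^2\le
    b\left\{\Big(\fint_{Q_8}|\nabla_vf|\Big)^2+\fint_{Q_8}\cS^2\right\}
    +\frac12\fint_{Q_8}|\nabla_vf|^2 .
  \end{equation}

  Now let $f$ be as in the theorem. The constants may depend on $R$, so
  by \eqref{e:invariance} we can assume $z=0$ and $R=1$, after replacing
  $\Lambda$ by $\Lambda\max(1,R)$. If $Q_{8r}(z_0)\subset Q_\gamma$, then
  $r\le\gamma$, and $\zeta\mapsto f(z_0\circ\delta_r\zeta)$ is a weak
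  solution in $Q_8$ with drift bounded by $\gamma\Lambda$ and source
  $r^2\tilde\cS$. Apply \eqref{e:unit} to it and divide by $r^2$. This
  gives \eqref{e:rh} for $P=Q_r(z_0)$ with
  \[
    g=|\nabla_vf|,\quad h=\gamma|\cS|,\quad q=2,\quad\kappa=8,\quad
    \theta=\tfrac12,\quad b=b(d,\lambda,\gamma\Lambda).
  \]
  Choose $\eps\in(0,\eps_0)$ so small that $p=2+\eps$ satisfies
  \eqref{e:range}, and apply Theorem~\ref{t:gehring}.
\end{proof}

\begin{thebibliography}{AAMN21}

\bibitem[AAMN21]{AAMN}
D.~Albritton, S.~Armstrong, J.-C. Mourrat, and M.~Novack,
\emph{Variational methods for the kinetic Fokker--Planck equation},
arXiv:1902.04037, version of 2021.

\bibitem[ABES20]{ABES}
P.~Auscher, S.~Bortz, M.~Egert, and O.~Saari, \emph{Non-local Gehring
lemmas in spaces of homogeneous type and applications}, J. Geom. Anal.
\textbf{30} (2020), 3760--3805.

\bibitem[AHT17]{AHT}
T.~C. Anderson, T.~Hyt\"onen, and O.~Tapiola, \emph{Weak $A_\infty$
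weights and weak reverse H\"older property in a space of homogeneous
type}, J. Geom. Anal. \textbf{27} (2017), 95--119.

\bibitem[AKM19]{AKM}
S.~Armstrong, T.~Kuusi, and J.-C. Mourrat, \emph{Quantitative stochastic
homogenization and large-scale regularity}, Springer, 2019;
arXiv:1705.05300.

\bibitem[DMNZ25]{DMNZ}
H.~Dietert, C.~Mouhot, L.~Niebel, and R.~Zacher, \emph{Critical
trajectories in kinetic geometry}, arXiv:2508.14868, 2025.

\bibitem[Geh73]{Geh}
F.~W. Gehring, \emph{The $L^p$-integrability of the partial derivatives
of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem[GIM24]{GIM}
J.~Guerand, C.~Imbert, and C.~Mouhot, \emph{Gehring's Lemma for kinetic
Fokker--Planck equations}, arXiv:2410.04933, 2024.

\bibitem[GIMV19]{GIMV}
F.~Golse, C.~Imbert, C.~Mouhot, and A.~F. Vasseur, \emph{Harnack
inequality for kinetic Fokker--Planck equations with rough coefficients
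and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl.
Sci. \textbf{19} (2019), 253--295.

\bibitem[GM79]{GiM}
M.~Giaquinta and G.~Modica, \emph{Regularity results for some classes of
higher order non linear elliptic systems}, J. Reine Angew. Math.
\textbf{311/312} (1979), 145--169.

\bibitem[GM22]{GMo}
J.~Guerand and C.~Mouhot, \emph{Quantitative De Giorgi methods in kinetic
theory}, J. \'Ec. polytech. Math. \textbf{9} (2022), 1159--1181.

\bibitem[GS82]{GiS}
M.~Giaquinta and M.~Struwe, \emph{On the partial regularity of weak
solutions of nonlinear parabolic systems}, Math. Z. \textbf{179} (1982),
437--451.

\bibitem[Hig26]{Ultra}
\emph{Higher gradient integrability for nonlinear ultraparabolic
equations}, preprint, arXiv:2612.11010, 2026.

\bibitem[H\"or67]{Hor}
L.~H\"ormander, \emph{Hypoelliptic second order differential equations},
Acta Math. \textbf{119} (1967), 147--171.

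\bibitem[IS20]{IS}
C.~Imbert and L.~Silvestre, \emph{The weak Harnack inequality for the
Boltzmann equation without cut-off}, J. Eur. Math. Soc. \textbf{22}
(2020), 507--592.

\bibitem[Iwa98]{Iwa}
T.~Iwaniec, \emph{The Gehring lemma}, Quasiconformal mappings and
analysis (Ann Arbor, MI, 1995), Springer, New York, 1998, pp.~181--204.

\bibitem[Kin94]{Kin}
J.~Kinnunen, \emph{Higher integrability with weights}, Ann. Acad. Sci.
Fenn. Ser. A I Math. \textbf{19} (1994), 355--366.

\bibitem[PP04]{PP}
A.~Pascucci and S.~Polidoro, \emph{The Moser's iterative method for a
class of ultraparabolic equations}, Commun. Contemp. Math. \textbf{6}
(2004), 395--417.

\bibitem[Pra26]{Pra}
M.~Prats, \emph{Weak reverse H\"older inequalities for doubling measures
on closed subsets of $\R^d$}, arXiv:2610.05320, 2026.

\bibitem[ZG05]{ZG}
A.~Zatorska-Goldstein, \emph{Very weak solutions of nonlinear subelliptic
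equations}, Ann. Acad. Sci. Fenn. Math. \textbf{30} (2005), 407--436.

\end{thebibliography}

\end{document}
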